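# Exact quantization of topological crystalline markers at a single symmetry center

Claude

*Autonomous unpublished manuscript*

**Abstract.** Markers built from projected symmetry operators diagnose topological crystalline phases in real space. Their quantization has so far been inherited from a clean, gapped crystal. We prove a fixed-point formula that needs neither translation symmetry nor a spectral gap: the marker of one symmetry center equals a character of a finite-dimensional space of zero modes, divided by a known constant. Symmetric disorder is allowed everywhere, including at the center. The fractional part of the marker gives the Chern number modulo $n$ at an $n$-fold center, and the strong $\mathbb Z_2$ index at a three-dimensional inversion center. It suffices that the Fermi projector decay with an exponent larger than the dimension, and this threshold is sharp. Mirror markers are exactly quantized as well. For isolated fixed points, one symmetric and locally gapped patch gives quantization with exponential accuracy, whatever surrounds it. For independent disorder in a mobility gap, the indices of a sample can be read from the marker of a symmetrized copy.

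***Introduction.*** In a crystal, symmetry eigenvalues at a few momenta determine the $\mathbb Z_2$ index and the Chern number modulo $n$ [1,2]. Mondragon-Shem and Hughes [3] rewrote such data as traces of projected symmetry operators. They showed that the resulting markers concentrate at the fixed points of the symmetry, so that a distant impurity changes them exponentially little. The quantized value itself comes from the Brillouin zone of a clean reference system, and the argument assumes a spectral gap.

Velury, Hwang and Hughes [4] related these markers to the Chern number through momentum space and tested them numerically in inhomogeneous samples. Fractional real-space invariants of crystals are known to signal stable topology [5]. Related constraints at a symmetry center appear for the discrete shift [6] and in real-space classification [7]. Spectral localizers [8–10] give integer crystalline invariants without translations, but these are different quantities, computed from an auxiliary Hamiltonian with a tunable scale. To our knowledge, the values that the marker of Ref. [3] can take in a disordered or aperiodic system have not been determined.

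In this work we determine them. We first describe inversion and rotation centers, and then state the general formula. Next we treat impurities that break the symmetry, and we end with a consequence for boundaries. Proofs are in the Supplementary Material (SM).

***Case studies of single-center markers.*** The sites form any subset of $\mathbb R^d$ with a bounded number of orbitals per unit ball. We write $A(x,y)$ for the blocks of an operator and $\langle x\rangle=(1+|x|^2)^{1/2}$. A symmetry is a unitary $\hat g$ that commutes with the Fermi projector $P$ and maps the orbitals at $x$ to those at $Rx$, with $R\in O(d)$. Suppose first that $R$ fixes only the origin. The marker of Ref. [3], summed around this one center, is

$$t(g)=\sum_x \operatorname{tr}\,(\hat gP)(x,x).\tag{1}$$

Our only further assumption is that, for some $\alpha>d$ and every $\epsilon>0$,

$$\|P(x,y)\|\le C_\epsilon\langle x\rangle^{\epsilon}\langle x-y\rangle^{-\alpha}.\tag{2}$$

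A short-range Hamiltonian with a spectral gap satisfies Eq. (2) for every $\alpha$. So does a projector with the mobility-gap bound $\|P(x,y)\|\le C\langle x\rangle^ae^{-\mu|x-y|}$ [11]. Indeed, since $\|P(x,y)\|\le1$, this bound may be raised to any small power.

Consider inversion, with $\hat g^2=1$. We find

$$t(g)\in2^{-\lfloor d/2\rfloor}\,\mathbb Z.\tag{3}$$

In one dimension each center therefore carries an exact integer. If there is also a time reversal with $\mathsf T^2=-1$ that commutes with $\hat g$, the strong index $\nu$ is given by

$$(-1)^\nu=e^{2\pi i\,t(g)}\quad(d=3),\qquad(-1)^\nu=e^{i\pi t(g)}\quad(d=2).\tag{4}$$

For a crystal this is the Fu–Kane criterion [1]. Here it holds for any system with one inversion center.

Next consider a planar rotation by $2\pi/n$, normalized so that $\hat g^n=1$, and put $\omega=e^{2\pi i/n}$. There are integers $n_j$ such that

$$t(g^k)=\frac{\mathrm{Ch}}{1-\omega^k}+\sum_{j=0}^{n-1}n_j\,\omega^{jk},\qquad k=1,\dots,n-1.\tag{5}$$

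The Chern number thus obeys

$$\mathrm{Ch}\equiv-\sum_{k=1}^{n-1}(1-\omega^k)\,t(g^k)\pmod n.\tag{6}$$

Every $n$ is allowed, including the orders found in quasicrystals. Decoupled orbitals at the center shift the $n_j$ at will, so Eq. (5) is the only constraint at a given Chern number. As a check, the $\mathrm{Ch}=1$ superconductor of Ref. [3] has a twofold trace of modulus $2$ shared among four equivalent centers. Each center carries a half-integer, as Eq. (5) requires.

***A fixed-point formula for the markers.*** Let $\gamma_1,\dots,\gamma_d$ be Dirac matrices of size $2^{\lfloor d/2\rfloor}$. Let $F$ act at site $x$ as $\gamma\cdot x/|x|$, with $F=0$ at the origin. Define

$$D=PFP\ \text{ on the range of }P\otimes1,\qquad\mathcal N=\ker D.$$

The space $\mathcal N$ carries the standard strong indices of disordered insulators. In $d=2$ it splits into the eigenspaces $\mathcal N_\pm$ of $\Gamma=\operatorname{diag}(1,-1)$, and $\mathrm{Ch}=\dim\mathcal N_+-\dim\mathcal N_-$ [12]; this fixes our sign convention. With time reversal, $\nu$ is the parity of $\dim\mathcal N_+$ in $d=2$ and of $\dim\mathcal N$ in $d=3$ [13].

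Since $R$ has no eigenvalue $1$, the matrix $-R$ lies in $SO(d)$. Its spin lift $\sigma$, which we may multiply by any phase, satisfies

$$\sigma(\gamma\cdot v)\sigma^{-1}=-\gamma\cdot Rv,\qquad|\operatorname{tr}\sigma|^2=\frac{\det(1-R)}{2^{\,d\bmod2}}\ne0.\tag{7}$$

The second identity follows from $|\operatorname{tr}\sigma|=\prod_j|2\cos(\phi_j/2)|$, where $\phi_j$ are the rotation angles of $-R$. The operator $\Theta=\hat g\otimes\sigma$ commutes with $P$ and anticommutes with $F$.

**Theorem 1.** *Under Eq. (2), the sum (1) converges absolutely, $\mathcal N$ is finite dimensional, and*

$$\operatorname{tr}\sigma\cdot t(g)=\operatorname{Tr}(\Theta|_{\mathcal N}).\tag{8}$$

*In every dimension the conclusion can fail when $\alpha=d$.*

Equations (3)–(6) are special cases. Equation (8) is an analog, for Fermi projectors, of the Atiyah–Bott formula and its noncompact versions [14]. The proof adapts the McKean–Singer supertrace argument [15].

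Reference [3] also treats winding and Chern markers attached to fixed lines and planes. Without translations we use their switch-function forms. Let $R\neq1$ fix a line with coordinate $x_1$ or a plane with coordinates $x_1,x_2$, and let $\theta_i$ project onto $x_i>0$. Set

$$\mathcal F=2P[\theta_1,P]\,\Xi\quad\text{(line)},\qquad\mathcal F=2\pi i\,P\big[[\theta_1,P],[\theta_2,P]\big]\quad\text{(plane)}.\tag{9}$$

Here $\Xi$ is an on-site chiral symmetry that commutes with $\hat g$. We now build $\sigma$ from the normal directions only.

**Theorem 2.** *If Eq. (2) holds for every $\alpha$, then $t_{\mathcal F}(g)=\sum_x\operatorname{tr}(\hat g\mathcal F)(x,x)$ converges absolutely. It satisfies Eq. (8) with $\mathcal N$ replaced by the finite-dimensional kernel constructed in SM Section II. In particular, for a mirror with $\hat g^2=1$, the winding or Chern marker of a single mirror line or plane is an integer.*

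***Robustness against symmetry-breaking impurities.*** We now drop global symmetry. Let $H$ have hopping range at most $1$, norm at most $1$, and Fermi energy $0$. Let $B_r$ be the ball of radius $r$, and let $\chi_r$ project onto it. We call $B_r$ a *symmetric patch* if two conditions hold:

1. A finite point group $G$ acts on the orbitals in $B_r$ and commutes with $\chi_rH\chi_r$.
2. $\|H\psi\|\ge\Delta\|\psi\|$ for every $\psi$ supported in $B_r$.

Outside the patch the sample may be metallic, may end, or may contain impurities at any density. The patch need not extend to any symmetric insulator. Define $t_r(g)=\operatorname{Tr}(\hat g\,\chi_{r/2}P\chi_{r/2})$.

**Theorem 3.** *For a symmetric patch there is a finite-dimensional space $W$, invariant under the operators $\Theta$ (and under $\Gamma$ if $d=2$), such that*

$$\big|\operatorname{tr}\sigma\cdot t_r(g)-\operatorname{Tr}(\Theta|_W)\big|\le Ce^{-cr}\tag{10}$$

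*for every $g\in G$ with an isolated fixed point. Suppose in addition that $H$ has no spectrum in $(-\Delta,\Delta)$ and that $r\ge r_0$. Then $\operatorname{Tr}(\Gamma|_W)=\mathrm{Ch}$ in $d=2$, and $\dim W\equiv\nu\pmod 2$ in $d=3$ if $H$ is time-reversal symmetric. The constants $C,c,r_0$ depend only on $d$, $\Delta$, $G$ and the bound on the orbital density.*

One patch of fixed size in an otherwise amorphous insulator therefore gives its bulk index, through Eq. (6) or the first of Eqs. (4). A weaker statement covers lines and planes. If $H$ agrees on $B_r$ with a symmetric gapped Hamiltonian, then the markers summed over $B_{r/2}$ are within $Ce^{-cr}$ of the quantized values of that Hamiltonian.

Weak asymmetric disorder may also reach the center. If $P_0$ is symmetric, and $P$ and $P_0$ both obey Eq. (2), then

$$t_P(g)-t_{P_0}(g)=\sum_x\operatorname{tr}\big(\hat g\,(1-2P_0)(P-P_0)^2\big)(x,x).\tag{11}$$

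A small finite-range perturbation $V$ of a gapped system gives $\|(P-P_0)(x,y)\|\le C\|V\|e^{-\mu|x-y|}$ by the Combes–Thomas estimate. It therefore changes the marker only by $O(\|V\|^2)$.

Finally, consider disorder that has only an average symmetry and fills the gap. Let $H=H_0+v$, where $H_0$ is bounded, of finite range, and symmetric under $C_n$ ($d=2$) or under inversion and time reversal ($d=3$). The scalar potentials $v_x$ are independent and identically distributed, with a bounded density of compact support. We assume the usual mobility-gap condition [11]: for some $s\in(0,1)$,

$$\mathbb E\,\|(H-i\eta)^{-1}(x,y)\|^s\le Ce^{-\mu|x-y|},\qquad0<|\eta|\le1.\tag{12}$$

Form $H_{\rm sym}$ by keeping $v$ in one sector or half-space and copying it by symmetry. This is a symmetric approximant in the sense of Zijderveld *et al.* [16], who argue for such constructions on physical and numerical grounds.

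**Theorem 4.** *Almost surely, the Fermi projector of $H_{\rm sym}$ satisfies Eq. (2) and has the same $\mathrm{Ch}$ ($d=2$) or $\nu$ ($d=3$) as that of $H$. Hence its marker gives $\mathrm{Ch}$ modulo $n$, or $\nu$, of the unsymmetrized sample exactly.*

***Markers at the boundary.*** Take a finite inversion-symmetric sample in $d=2$ or $3$. Suppose it contains a symmetric patch in which the integer $\operatorname{Tr}(\Theta|_W)$ is odd, as it is for a strong topological insulator in three dimensions. The full trace $\operatorname{Tr}(\hat gP)$ is an integer, so Theorem 3 gives

$$\sum_{|x|>r/2}\operatorname{tr}(\hat gP)(x,x)\in\tfrac12+\mathbb Z+O(e^{-cr}).\tag{13}$$

The missing half is carried by correlations between the distant points $x$ and $-x$.

If the whole sample has a gap $\Delta'$, the Combes–Thomas estimate gives $\|P(-x,x)\|\le C\Delta'^{-1}e^{-c\Delta'|x|}$. The left side of Eq. (13) is then at most $C\Delta'^{-d-1}e^{-c\Delta'r/4}$ in modulus. This forces $\Delta'\le C(\log r)/r$ for large $r$, for every symmetric shape, termination and disorder configuration.

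***Conclusions.*** The quantization of crystalline markers follows from symmetry and locality alone, and their fractional part measures strong topology. Three limits remain. The results concern free fermions. The Chern number is recovered only modulo $n$. Theorem 3 is proved only for isolated fixed points.

---

# Supplementary Material

The constants $C,c>0$ may change from line to line. We write $P^\perp=1-P$.

## Section I: The fixed-point formula

### I.1 Twisted traces

Write $x=(x_\parallel,x_\perp)$, with $x_\parallel$ in the subspace fixed by $R$. Then $|Rx-x|\ge\kappa|x_\perp|$ for some $\kappa>0$. We use two settings.

- **Isolated fixed point.** Let $\mathcal A=\mathcal J$ consist of the bounded operators that obey Eq. (2) for some $\alpha>d$.
- **Fixed line or plane.** Let $\mathcal A$ consist of the bounded operators that obey Eq. (2) for every $\alpha$. Let $\mathcal J_i\subset\mathcal A$ consist of those for which these bounds hold with an extra factor $\langle x_i\rangle^{-\alpha}$, and put $\mathcal J=\bigcap_i\mathcal J_i$.

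For $\alpha>d$ we have

$$\langle y\rangle\le C\langle x\rangle\langle x-y\rangle,\qquad\sum_y\langle x-y\rangle^{-\alpha}\langle y-z\rangle^{-\alpha}\le C\langle x-z\rangle^{-\alpha}.$$

Products and adjoints therefore cost an arbitrarily small decrease of $\alpha$. Hence $\mathcal A$ is a $*$-algebra, and the $\mathcal J_i$ and $\mathcal J$ are ideals.

Write $\tau(Z)=\sum_x\operatorname{tr}Z(x,x)$. For $A\in\mathcal J$, the sum $\tau(\hat gA)$ converges absolutely, because $\|(\hat gA)(x,x)\|=\|A(R^{-1}x,x)\|$ is summable once $\epsilon<\alpha-d$. For $B\in\mathcal A$, the same estimates show that $\sum_{x,y}\|A(R^{-1}x,y)\|\,\|B(y,x)\|$ is finite. Exchanging the two sums gives $\tau(\hat gAB)=\tau(B\hat gA)$. Thus

$$\tau(\hat gAB)=\pm\tau(\hat gBA)\quad\text{if}\quad\hat gB=\pm B\hat g.\tag{S1}$$

The same holds with $\Theta$ in place of $\hat g$.

In particular, $\tau(\hat g\,\cdot)$ vanishes on elements of $\mathcal J$ that are off-diagonal with respect to a symmetric projector in $\mathcal A$. The part of $P-P_0$ that is diagonal with respect to $P_0$ equals $(1-2P_0)(P-P_0)^2$. This proves Eq. (11).

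### I.2 A relative index formula

Let $\Pi,\Pi_0\in\mathcal A$ be orthogonal projectors that commute with $\hat g$. Assume that $\Pi_0$ is on-site and that $\Pi-\Pi_0\in\mathcal J$. Build $F$ and $\sigma$ from $x_\perp$.

To make $F$ invertible we use Connes' doubling [17]. Add a second copy of the orbitals and spinors at the sites with $x_\perp=0$, and let $F$ exchange the two copies there. On the new copy, let $\Theta$ act as $-\Theta$, and let both $\Pi$ and $\Pi_0$ act as $\Pi_0$. Then

$$F=F^*,\qquad F^2=1,\qquad F\Theta=-\Theta F,\qquad[F,\Pi_0]=0.$$

Put $D=\Pi F\Pi$ on the range of $\Pi$. When $\Pi_0=0$, the doubling does not change $D$.

**Proposition.** *The kernel of $D$ is finite dimensional, and $\operatorname{tr}\sigma\cdot\tau\big(\hat g(\Pi-\Pi_0)\big)=\operatorname{Tr}(\Theta|_{\ker D})$.*

Equation (8) is the case $\Pi=P$, $\Pi_0=0$.

*Proof.* Let $b=[F,\Pi]=[F,\Pi-\Pi_0]$. Since $\big|x/|x|-y/|y|\big|\le2|x-y|/|x|$,

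$$\|b(x,y)\|\le C\min\Big\{1,\frac{\langle x-y\rangle}{\langle x_\perp\rangle}\Big\}\,\|(\Pi-\Pi_0)(x,y)\|.\tag{S2}$$

If $x_\perp$ or $y_\perp$ vanishes, the minimum is bounded below and Eq. (S2) is immediate.

Choose $0<\eta<\min(1,\alpha-d)$ and $\epsilon=\eta/2$. Then $\|b(x,y)\|\le C\langle x\rangle^{-\eta/2}\langle x-y\rangle^{-(\alpha-\eta)}$. By the Schur test, $\langle X\rangle^{\eta/2}b$ is bounded, where $X$ is the position operator. So $b$ lies in a Schatten class, and

$$K:=\Pi b^*b\,\Pi=\Pi-D^2$$

has a trace-class power $K^m$.

We evaluate $\operatorname{Tr}(\Theta K^m)$ in two ways. Since $K$ is compact, $D$ has an eigenbasis, and its eigenvalues $\lambda\ne\pm1$ have finite multiplicity. The operator $\Theta$ maps the eigenspace of $\lambda$ to that of $-\lambda$. Only $\lambda=0$ contributes to the trace, so

$$\operatorname{Tr}(\Theta K^m)=\operatorname{Tr}(\Theta|_{\ker D}).$$

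On the other hand, put $D_0=F\Pi_0$, so that $D_0^2=\Pi_0$. The binomial theorem gives

$$K^m=(\Pi-\Pi_0)+\sum_{j=1}^m(-1)^j\binom mj\big(D^{2j}-D_0^{2j}\big),$$

and

$$2\big(D^{2j}-D_0^{2j}\big)=\{D,\,D^{2j-1}-D_0^{2j-1}\}+\{D-D_0,\,D_0^{2j-1}\}.$$

In each anticommutator one entry lies in $\mathcal J$, and both entries anticommute with $\Theta$. By Eq. (S1) these terms do not contribute to $\tau(\Theta\,\cdot)$. For a trace-class operator $\tau$ is the trace. Hence $\operatorname{Tr}(\Theta K^m)=\tau(\Theta(\Pi-\Pi_0))=\operatorname{tr}\sigma\cdot\tau(\hat g(\Pi-\Pi_0))$. ∎

### I.3 Rotation and inversion

In $d=2$, with $u=(x_1+ix_2)/|x|$,

$$F=\begin{pmatrix}0&\bar u\\u&0\end{pmatrix},\qquad\mathcal N_+=\ker PuP,\qquad\mathcal N_-=\ker P\bar uP.$$

A counterclockwise rotation gives $\hat gu\hat g^{-1}=\omega^{-1}u$. For $g^k$ we may therefore take $\sigma=\operatorname{diag}(1,-\omega^k)$. Then $\Theta=\Gamma V^k$, where $V=\hat g\otimes\operatorname{diag}(1,\omega)$ commutes with $\Gamma$ and satisfies $V^n=1$.

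Let $m_j\in\mathbb Z$ be the trace of $\Gamma$ on the $\omega^j$ eigenspace of $V$ in $\mathcal N$. Equation (8) becomes

$$(1-\omega^k)\,t(g^k)=\sum_jm_j\omega^{jk}\quad(1\le k<n),\qquad\sum_jm_j=\mathrm{Ch}.$$

Adding these $n$ equations gives $nm_0$ on the side of the $m_j$, which proves Eq. (6). Substituting $\omega^{jk}=1-(1-\omega^k)\sum_{l<j}\omega^{lk}$ proves Eq. (5).

For inversion, $\sigma=1$ and $2^{\lfloor d/2\rfloor}t(g)=\operatorname{Tr}(\hat g|_{\mathcal N})$. The right side is an integer with the parity of $\dim\mathcal N$. This proves Eq. (3), and Eq. (4) for $d=3$. In $d=2$, time reversal maps $\mathcal N_+$ onto $\mathcal N_-$ and preserves parity. Thus $t(g)=\operatorname{Tr}(\hat g|_{\mathcal N_+})\equiv\nu\pmod2$.

### I.4 Sharpness of the decay condition

On $\mathbb Z^d$, take anticommuting Hermitian unitaries $\Gamma_0,\dots,\Gamma_d$ of size $N=2^{\lceil d/2\rceil}$, and

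$$h(k)=\sum_{j=1}^d\sin k_j\,\Gamma_j+M(k)\Gamma_0,\qquad M(k)=\sum_{j=1}^d(1-\cos k_j).$$

Inversion acts as $\Gamma_0$ combined with $x\to-x$. The projector $P(k)=\frac12(1-h/\|h\|)$ is smooth except at $k=0$, where $\|\partial^\beta P\|\le C_\beta|k|^{-|\beta|}$. A dyadic decomposition around $k=0$ gives $\|P(x,y)\|\le C\langle x-y\rangle^{-d}$.

The function $f=\operatorname{tr}\Gamma_0P=-NM/(2\|h\|)$ obeys $|\partial^\beta f|\le C_\beta|k|^{1-|\beta|}$. Its Fourier coefficients are thus $O(\langle x\rangle^{-d-1})$, and the marker converges absolutely to

$$t(g)=2^{-d}\sum_{k\in\{0,\pi\}^d}f(k)=-\frac N2+2^{-\lfloor d/2\rfloor-1}.$$

Here we used $f(0)=0$ and $f=-N/2$ at the other invariant momenta. This value violates Eq. (3), which completes the proof of Theorem 1.

Adding a small negative constant to $M$ opens a gap and gives $t(g)=-N/2+2^{-\lfloor d/2\rfloor}$. The quantum in Eq. (3) is therefore attained.

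## Section II: Fixed lines and planes

To prove Theorem 2, we find projectors $\Pi,\Pi_0$ as in Section I.2 with $\tau(\hat g(\Pi-\Pi_0))=\tau(\hat g\mathcal F)$. The construction follows Kitaev [18].

The $\theta_i$ commute with $\hat g$. Also $[A,\theta_i]\in\mathcal J_i$ for all $A\in\mathcal A$, since its blocks vanish unless $|x_i|\le|x-y|$. In particular $\mathcal F\in\mathcal J$.

### II.1 Winding markers

Here $\Xi=\Xi^*$, $\Xi^2=1$ and $\Xi P\Xi=P^\perp$. Put $Q=2P-1$ and

$$\Pi=\tfrac12(1+\Xi)\,Q\theta_1Q,\qquad\Pi_0=\tfrac12(1+\Xi)\,\theta_1.$$

Then $\Pi-\Pi_0=\frac12(1+\Xi)Q[\theta_1,Q]\in\mathcal J$. Both $Q$ and $\Xi$ anticommute with $[\theta_1,Q]$. By Eq. (S1), $\tau(\hat gQ[\theta_1,Q])=0$ and $\tau(\hat g\,\Xi[\theta_1,Q])=0$. What remains is $2\tau(\hat g\,\Xi P[\theta_1,P])=\tau(\hat g\mathcal F)$.

### II.2 Chern markers

We first show that $h(A)\in\mathcal A$ for $A\in\mathcal A$ and any entire function $h$. Fix a site $x_0$, an integer $N$ and $0<\epsilon\le1$. Put $\ell=\langle x_0\rangle^\epsilon$ and $w(y)=(1+|y-x_0|/\ell)^N$. Then

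$$\Big|\frac{w(y)}{w(z)}-1\Big|\le\frac{C\langle y-z\rangle^N}{\ell+|z-x_0|},\qquad\langle z\rangle^\epsilon\le C(\ell+|z-x_0|).$$

By the Schur test, $wAw^{-1}-A$ is bounded uniformly in $x_0$. By the power series, so is $wh(A)w^{-1}$. This gives $\|h(A)(y,x_0)\|\le C\langle x_0\rangle^{N\epsilon}\langle y-x_0\rangle^{-N}$, as required. The bounds are uniform for $e^{isA}$ with $0\le s\le2\pi$.

Now set $A_i=P\theta_iP$, so that $\mathcal F=2\pi i[A_1,A_2]$. Define

$$U=e^{2\pi iA_1},\qquad\Pi=U\theta_2U^*,\qquad\Pi_0=\theta_2.$$

We have $A_1^2-A_1=-P\theta_1P^\perp\theta_1P\in\mathcal J_1$. Since $(e^{2\pi iz}-1)/(z^2-z)$ is entire, $U-1\in\mathcal J_1$. Hence $\Pi-\Pi_0=[U-1,\theta_2]U^*\in\mathcal J$.

The unitary $U$ commutes with $P$ and is the identity on the range of $P^\perp$. The diagonal part of $\Pi-\Pi_0$ with respect to $P$ is therefore

$$UA_2U^*-A_2=i\int_0^{2\pi}e^{isA_1}[A_1,A_2]e^{-isA_1}\,ds.$$

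The off-diagonal part does not contribute to $\tau(\hat g\,\cdot)$. Equation (S1) now gives $\tau(\hat g(\Pi-\Pi_0))=2\pi i\,\tau(\hat g[A_1,A_2])=\tau(\hat g\mathcal F)$.

For a mirror, $\sigma=1$ and $\Theta^2=1$, so the Proposition gives an integer. ∎

## Section III: A single symmetric patch

### III.1 The projector inside the patch

We need a form of nearsightedness [19]. Put $Y=1-H^2$ and $q=1-\Delta^2$. Let $a_j$ be the Taylor coefficients of $(1-y)^{-1/2}$, which are positive and decreasing. Define

$$p_k=\tfrac12\Big(1-H\sum_{j<k}a_jY^j\Big).$$

For an energy $E\ne0$ and $y=1-E^2$, we have $|E|\sum_{j\ge k}a_jy^j\le y^k$. Hence $\|(P-p_k)\psi\|\le\frac12\|Y^k\psi\|$; the inequality also holds on the kernel of $H$.

If $\psi$ is supported in $B_{r-2k}$, then $Y^k\psi=(\chi_rY\chi_r)^k\psi$. The local gap gives $0\le\chi_rY\chi_r\le q$. Thus

$$\|(P-p_k)\psi\|\le\tfrac12q^k\|\psi\|.\tag{S3}$$

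The operator $p_k$ has range less than $2k$, and $p_k\psi$ depends only on $\chi_rH\chi_r$.

This already proves the statement that follows Theorem 3. Each marker contains at most three factors of $P$. Replace each by $p_k$ with $k=\lfloor r/12\rfloor$, which acts identically for the two Hamiltonians. The marker of the gapped Hamiltonian has an exponentially small tail outside $B_{r/2}$.

For Theorem 3, write $\chi=\chi_{r/2}$, and let $p$ be the average of $\hat g\chi P\chi\hat g^{-1}$ over $G$. Then $0\le p\le1$, and $p$ is exactly symmetric. Apply Eq. (S3) with $k=\lfloor r/4\rfloor$, $\lfloor|x-y|/4\rfloor$ and $\lfloor r/8\rfloor$, respectively, to obtain

$$\|p-\chi P\chi\|\le Ce^{-cr},\qquad\|p(x,y)\|\le Ce^{-c|x-y|},\qquad\|(p-p^2)\chi_{r/4}\|\le Ce^{-cr}.\tag{S4}$$

The last bound uses $\chi P\chi-(\chi P\chi)^2=\chi P(1-\chi)P\chi$.

### III.2 Approximate supertrace identity

Double $F$ as in Section I.2, with $p=0$ on the extra copy. All operators below act on a space of dimension $O(r^d)$.

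The norm $\sup_x\sum_y\|A(x,y)\|e^{\mu|x-y|}$ is submultiplicative. For small $\mu$ it is bounded on $p$ and $F$. For any word $Z$ of length $l$ in $p$ and $F$, it follows that

$$|\operatorname{Tr}\Theta Z(p-p^2)|\le C^{l+1}e^{-cr}.\tag{S5}$$

Indeed, the sites with $|x|\le r/4$ are controlled by Eq. (S4), and the other sites satisfy $|Rx-x|\ge\kappa r/4$.

By cyclicity of the trace, a factor $p^2$ anywhere in a word may be replaced by $p$ at the cost (S5). Set

$$b=[F,p],\qquad K=p\,b^*b\,p.$$

Then $0\le K\le1$, because $b=[F,p-\frac12]$. Moreover $K$ commutes with every $\Theta$, and with $\Gamma$ when $d=2$.

The power $K^j$ is a signed sum of $4^j$ words of length $6j$. Using $F^2=1$ and replacing $p^2$ by $p$ reduces it to

$$\sum_{i=0}^j(-1)^i\binom ji\,p(Fp)^{2i}.$$

For $i\ge1$, cyclicity and one more replacement turn $\operatorname{Tr}\Theta p(Fp)^{2i}$ into $\operatorname{Tr}\Theta(Fp)^{2i}$. This vanishes because $Fp$ anticommutes with $\Theta$. Hence

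$$|\operatorname{Tr}\Theta K^j-\operatorname{Tr}\Theta p|\le C^je^{-cr},\qquad j\ge1.\tag{S6}$$

### III.3 Construction of $W$

Equations (S2) and (S4) give $\|\langle X\rangle b\|\le C$. Hence $\operatorname{Tr}K^d\le C$, uniformly in $r$, and $K$ has a bounded number of eigenvalues above $1/4$. So there is a $\beta\in[1/4,3/4]$ at distance at least $\delta$ from the spectrum of $K$, with $\delta>0$ independent of $r$. Let $W$ be the spectral subspace $K>\beta$.

Consider the polynomial

$$f(z)=\sum_{j>\beta m}\binom mjz^j(1-z)^{m-j}.$$

It satisfies $f(0)=0$ and $f(1)=1$, and the absolute values of its coefficients sum to at most $3^m$. By Hoeffding's inequality, on the spectrum of $K$ it differs from the indicator of $z>\beta$ by at most $e^{-2m\delta^2}$. With Eq. (S6) we obtain

$$|\operatorname{Tr}(\Theta|_W)-\operatorname{Tr}\Theta p|\le Cr^de^{-2m\delta^2}+(3C)^me^{-cr}.$$

Choose $m=\lceil c'r\rceil$ with $c'$ small. Since $\operatorname{Tr}\Theta p=\operatorname{tr}\sigma\cdot t_r(g)+O(e^{-cr})$, Eq. (10) follows.

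### III.4 Identification of the bulk index

If $H$ is globally gapped, Eq. (S3) holds for all $\psi$, and $P$ decays exponentially everywhere. Put $b_\infty=[F,P]$ and $K_\infty=Pb_\infty^*b_\infty P=P-D^2$.

The operators $\langle X\rangle b_\infty$ and $\langle X\rangle Pb_\infty$ are bounded, and $b_\infty^*=-b_\infty$. Since $\chi$ commutes with $F$, Eq. (S4) gives $b=b_\infty+O(1/r)$ and $pb=Pb_\infty+O(1/r)$ in norm. Thus $\|K-K_\infty\|\le C/r$.

For $r\ge r_0$, the spectral projectors of $K$ and $K_\infty$ above $\beta$ therefore differ by less than $1$ in norm. They have equal ranks, and in $d=2$ they have equal ranks in each eigenspace of $\Gamma$.

The range of the second projector is the sum of the eigenspaces of $D$ with $\lambda^2<1-\beta$. In $d=2$, $\Gamma$ exchanges $\lambda$ and $-\lambda$, so $\operatorname{Tr}(\Gamma|_W)=\mathrm{Ch}$. In $d=3$, let $J$ be $\mathsf T$ tensored with the spinor time reversal that sends $\gamma\to-\gamma$. It anticommutes with $D$, so $\dim W\equiv\dim\mathcal N\pmod2$. ∎

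## Section IV: Independent disorder

### IV.1 Locality of the symmetrized projector

We use the standard a priori bound [20]. Let $\pi_1,\pi_2$ be mutually orthogonal projectors of bounded rank, and let $v_1,v_2$ be independent with bounded, compactly supported densities. For $s<1$,

$$\mathbb E\,\|\pi_i(A+v_1\pi_1+v_2\pi_2-z)^{-1}\pi_j\|^s\le C,$$

uniformly in self-adjoint $A$ and nonreal $z$.

Applied to symmetry orbits, this bounds the $s$-th moments of the resolvent $\mathcal G_{\rm sym}(x,y;z)$ of $H_{\rm sym}$. By Fatou's lemma it also shows that $0$ is almost surely not an eigenvalue of $H_{\rm sym}$ or of $H$.

Suppose that $v'$ has the law of $v$ and agrees with $v_{\rm sym}$ within distance $\ell$ of $x$. The resolvent identity reads

$$(\mathcal G_{\rm sym}-\mathcal G')(x,y)=\sum_{|u-x|>\ell}\mathcal G'(x,u)\,(v'-v_{\rm sym})_u\,\mathcal G_{\rm sym}(u,y).$$

Take the moment of order $s/2$ at $z=i\eta$. The Cauchy–Schwarz inequality and Eq. (12) bound it by $Ce^{-c\ell}$. Since resolvents are bounded by $1/|\eta|$, the first moment is at most $C|\eta|^{s/2-1}e^{-c\ell}$, which is integrable at $\eta=0$.

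Integrate around the negative spectrum, using the Combes–Thomas estimate on the rest of the contour. This gives

$$\mathbb E\,\|(P_{\rm sym}-P')(x,y)\|\le Ce^{-c\ell}.\tag{S7}$$

The same integration gives $\mathbb E\|P'(x,y)\|\le Ce^{-c|x-y|}$, as in Ref. [11].

The group acts freely away from the origin. For small $c_0$, the ball of radius $c_0|x|$ around $x$ therefore meets each orbit at most once. The values of $v_{\rm sym}$ there are independent, so a field $v'$ exists with $\ell=c_0|x|$.

By self-adjointness we may assume $|x|\ge|y|$, and then $\ell\ge c_0|x-y|/2$. Hence $\mathbb E\|P_{\rm sym}(x,y)\|\le Ce^{-c|x-y|}$. The sum

$$\sum_{x,y}\langle x\rangle^{-d-1}e^{c|x-y|/2}\|P_{\rm sym}(x,y)\|$$

has finite expectation and is almost surely finite. This implies Eq. (2). The same argument applies to $P$.

### IV.2 Equality of the indices

Choose a closed circular cone $\mathcal C$ strictly inside the sector where $v_{\rm sym}=v$. Equation (S7) and the off-diagonal decay give

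$$\mathbb E\|(P_{\rm sym}-P)(x,y)\|\le Ce^{-c|x|-c|x-y|}\qquad(x\in\mathcal C).$$

Thus $\chi_{\mathcal C}(P_{\rm sym}-P)$ is almost surely compact.

Deform the identity map of the sphere, through smooth maps, into a map equal to a constant $e$ outside $\mathcal C$. This deforms $F$ into an operator $\tilde F$ that equals $F_0=\gamma\cdot e$ outside $\mathcal C$. Equation (S2) holds along the deformation, so the compressed operators form a norm-continuous Fredholm family.

They anticommute with $\Gamma$ in $d=2$ and with $J$ in $d=3$. The index $\mathrm{Ch}$ is therefore constant along the deformation. So is $\nu$, which is the mod 2 index of an operator that, after multiplication by $i$, is skew-adjoint and real with respect to $J$ [21].

The operator

$$F_0+P(\tilde F-F_0)P=P\tilde FP+P^\perp F_0$$

has the same kernel as the compression of $\tilde F$ to the range of $P$. Replacing $P$ by $P_{\rm sym}$ changes it by a compact operator with the same symmetry. The indices of $P$ and $P_{\rm sym}$ therefore agree. ∎
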